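# PENELOPE: Deciding Concurrent Information Flow Security for Any Number of Threads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Program logics can prove that concurrent software keeps its secrets, but they give only sufficient conditions. Most require either that two runs proceed in lock step or that public results be independent of the schedule. To our knowledge, it has not been known whether security itself can be decided when neither holds and the number of threads is unbounded.

We present PENELOPE, a procedure that decides timing-insensitive, progress-sensitive security for programs with finitely many fixed threads and arbitrarily many workers, over finite data. Programs may branch and loop on secrets, race on public variables and read public input. Declassification policies may be any finite-state rule, depending on the history, for releasing inputs. The procedure needs no annotations, and it computes a number of workers that suffices to expose every insecure program. It rests on a *locality* principle: every equation between the behaviours of runs follows from equations about boundedly many runs. The same principle decides delimited release with no restriction on secret branching. In contrast, we show that the gradual release property of the VERONICA logic is undecidable for two finite-state threads, as is progress-insensitive noninterference.

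## I. Introduction

A server that handles secrets seldom knows how many threads it will run. Its threads compete for locks, take longer on some secrets than on others, and release information under rules that depend on what has happened so far. Each of these features makes it harder to tell whether the server leaks.

Schoepe, Murray and Sabelfeld [1] asked for a method that is expressive in its policies, precise about thread interactions, and compositional. Their logic VERONICA achieves much of this, given annotations from the user. Like its relatives [2]–[4], however, it compares runs in *lock step*. Loops may not depend on secrets, and its delimited release theorem excludes branching on secrets that the policy protects. Another line of work permits secret-dependent timing, but requires public results to be *deterministic* [5], [6]. Many secure programs fit neither pattern.

We ask how far these goals can be taken. For precision we demand *exactness*: the method must accept all secure programs and no others. For expressiveness we demand *stateful declassification*, in which what may be released depends on the history of the interaction. The purpose of compositionality is to cope with many threads, so we demand one verdict for *every number of threads*.

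Two sources of infinity stand in the way. One is the number of threads. The other is *drift*: under a single schedule, one run may get arbitrarily far ahead of another in its public input and output. Comparing the runs seems to need both counters and a queue.

In this paper, we present PENELOPE, which meets all three demands for programs over finite data. We prove the following.

- Security is decidable for every finite-state policy, simultaneously for all numbers of workers, and has a computable cutoff (Theorem 1).
- So is VERONICA's delimited release property, for two security levels, finite-state escape hatches and a scheduler that can idle. Secret branching is unrestricted (Theorem 3).
- VERONICA's main property, gradual release, is undecidable for two threads with finite data. So is the progress-insensitive form of our property (Theorem 4).

The fixed threads may be scheduled fairly, but we promise no progress to workers. Fairness for every worker remains open. We prove termination of the procedure but no complexity upper bound, and our proofs are not mechanised.

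Section II gives an overview. Section III defines security and the threat model. Section IV translates programs into transducers, and Section V develops the procedure. Section VI treats delimited release and Section VII the limits of decidability. Further examples, related work and conclusions follow in Sections VIII–X.

## II. An Overview of PENELOPE

### A. A Server with Many Clients

Figure 1 uses the notation of [1]: `←` reads a channel, `!` writes one, ⊥ is public and ⊤ is secret. Values are machine words. Initially `open` is true and `votes` is zero.

```
Server                                Closer
1 while true do                       acquire(l); open := false; release(l)
2   buf ← ⊤;
3   k := buf;                         Worker (any number of copies)
    while k > 0 do k := k - 1;        acquire(l);
4   ans ← ⊥;                          if open then votes := votes + 1;
5   if ans = 1 then ⊥ ! buf;          release(l)
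6   if ans = 2 then
      (while open do nop); ⊥ ! votes
```
*Figure 1. A server that releases confirmed records and reports a poll.*

The attacker sees that a record is read at line 2, but not its value. The policy releases the record exactly when the following answer is 1.

If the server is scheduled fairly, the program is secure. The closer and the workers never read anything that the server writes. The schedule alone therefore determines whether the poll closes, and with what count. Yet the program is not lock step, because of line 3. Nor is it deterministic, because the count is the outcome of a race.

Now let the server close the poll itself at line 6. A single worker suffices to leak the record, since whether its vote counts depends on the duration of line 3.

### B. Equations in Place of Queues

Self-composition [11] compares two runs by executing them together. If we align them by scheduling step, we must queue the public events by which one leads the other. If we align them by public event, we must queue scheduling decisions. Neither queue is bounded.

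PENELOPE describes the future of a run as a tree that branches on inputs. The fact that one run is ahead of another becomes an *equation*

$$d=t(c_1,\dots,c_k).$$

Here $d$ is the state of the run that is behind. The term $t$ lists the events it has still to perform, and $c_1,\dots,c_k$ are the states of the leading run for the different possible inputs.

The number $k$ is unbounded, since the leading run may store its inputs in its workers. Our key observation is that only a bounded amount of this stored information can matter. The run $d$ has not yet seen those inputs, so it treats workers in the same local state alike. If the equation holds, each $c_i$ must treat them alike too. It follows that the $c_i$ have only boundedly many different behaviours.

### C. Deciding a Program Secure

*Step ①: Define the policy*, as a finite automaton over pairs of histories.

*Step ②: Translate the program* into a transducer. This reduces infinite schedules to finite tests.

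*Step ③: Compute a bound* on the length of the tests that matter. Locality makes this possible.

*Step ④: Run the tests* up to that bound. The result is an attack or a guarantee for all numbers of workers.

Only the first step involves the user.

## III. Security Definition

### A. Semantic Model

*Configurations.* A program has a finite nonempty set $F$ of *fixed threads*, a finite set $G$ of *shared states*, and a finite set $L$ of *worker states* with an initial element $\ell_0$. A shared state records the memory, which locks are taken, and the local states of the fixed threads. A worker state records a control point, local variables and the locks held. A *configuration* over a finite set $N$ of workers is a pair $(g,\lambda)$ with $g\in G$ and $\lambda:N\to L$.

*Steps.* A step of a fixed thread depends on and changes only $g$. A step of worker $i$ depends on and changes only $(g,\lambda(i))$, by a rule that is the same for all workers. That state determines which of four kinds the step has:

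- an *internal* step, which includes secret outputs and the idling of a blocked or finished thread;
- a *hidden read* of a secret value;
- a *visible output* $o$;
- a *visible read* of a value $v$ from a channel $\mathit{ch}$.

Values, outputs and channels range over finite sets. The successor state is unique once the value read is given. The first two kinds of step are *silent*. Any program of [1] over finite values takes this form when one of its threads is replicated.

*Schedules.* A schedule is an infinite sequence over $F\cup N$. We fix a set $F_0\subseteq F$ of *fair* threads, and call a schedule *admissible* if each of them occurs infinitely often. With $F_0=\emptyset$ all schedules are admissible, as in [1].

> **Domain Hypothesis.** Execution is sequentially consistent, and the schedule does not depend on secrets. A worker may be delayed forever.

*Traces.* A trace is a finite sequence of events $o$ and $(\mathit{ch},v)$. Consider the execution from a configuration $c$, under a schedule $s$, with a stream $h$ of hidden inputs. We write $\tau\in\mathit{Tr}(c,s,h)$ if its visible events begin with $\tau$ when its visible reads return the values listed in $\tau$.

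### B. System Security Property and Threat Model

> **Adversary Expectation.** The attacker knows the program, the number of workers and the schedule. It sees the sequence of visible outputs and visible reads, and can tell when that sequence has ended. It has no clock. The policy says what it may learn about the values read.

A policy describes the pairs of input histories that must be indistinguishable. A *joint event* is an output $o$ or a triple $(\mathit{ch},v_1,v_2)$. A finite sequence $t$ of joint events projects to two traces, $t^1$ and $t^2$.

**Definition 1 (Policy).** A policy consists of a relation $\mathit{Init}\subseteq G\times G$ and a deterministic finite automaton over joint events, with states $P$, initial state $p_0$ and a partial transition function. In each state, every output has a transition, and every channel has a transition for at least one pair of values. A sequence of joint events is *permitted* if the automaton can read it.

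**Definition 2 (System Security).** The program is *secure with $n$ workers* if

$$t^1\in\mathit{Tr}((g_1,\ell_0^n),s,h_1)\iff t^2\in\mathit{Tr}((g_2,\ell_0^n),s,h_2)$$

for all $(g_1,g_2)\in\mathit{Init}$, admissible schedules $s$, streams $h_1,h_2$ and permitted sequences $t$. It is *secure* if this holds for every $n$.

> **Security Guarantee.** For as long as the policy relates the inputs of two runs, the attacker sees the same behaviour in both, however many workers there are.

**Theorem 1 (Decidability).** *From a program, a set $F_0$ and a policy, one can decide whether the program is secure. One can also compute a number $n^*$ such that security with $n^*$ workers implies security with every number of workers.*

### C. Discussion

A public channel permits only the pairs $(v,v)$. A channel on which the presence of a message is public but its content is secret [12] permits all pairs. The automaton can move between these extremes according to the history on all visible channels.

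Take $F_0=\emptyset$, let $\mathit{Init}$ be agreement on public variables, and let all visible channels be public. Definition 2 is then VERONICA's security property for programs without declassification.

We treat declassification commands as ordinary visible outputs. They are checked against the policy and never trusted, so they cannot mask another leak, as they can under gradual release [1, Section III-C].

## IV. Programs as Pool Transducers

### A. Pool Transducers

Fix a finite ranked alphabet, and let $\mathcal T$ be the set of finite and infinite trees over it. A tree is *regular* if it has finitely many distinct subtrees. Regular trees are represented by finite graphs, and their equality is decidable. A *term* is a finite tree whose leaves may be variables.

**Definition 3 (Pool Transducer).** A pool transducer has finite sets $Q$ and $L$, and finitely many of each of the following:

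- *global commands*, each mapping every $q\in Q$ to a term with variables in $Q$;
- *local commands*, each mapping every $(q,\ell)\in Q\times L$ to a term with variables in $Q\times L$;
- *endings*, each with an arity $r$, mapping every element of $Q\times L^r$ to a regular tree.

At least one ending has arity 0. We write $r_0$ for the largest arity.

A *state* over a finite set $N$ is a pair $c=(q,\lambda)$ with $\lambda:N\to L$. An *action* is a global command, or a local command addressed to some $i\in N$. An action $a$ turns $c$ into a term $\mathit{step}(c,a)$ whose variables are states over $N$. In this term $q'$ stands for $(q',\lambda)$, and $(q',\ell')$ stands for $(q',\lambda[i\mapsto\ell'])$.

A *test* is a finite sequence of actions followed by an ending applied to distinct workers. Its *value* $c[\sigma]$ is a regular tree, defined by recursion. If there are no actions, the ending gives the value from $q$ and the states of its workers. The value $c[a\sigma]$ is $\mathit{step}(c,a)$ with each variable $c'$ replaced by $c'[\sigma]$.

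Two states are *equivalent* if all tests give them equal values. A *$j$-test* has at most $j$ actions, so it mentions at most $j+r_0$ workers. Two properties follow by induction on tests.

- **(P1)** The value $c[\sigma]$ depends only on $q$ and the states of the workers that $\sigma$ mentions.
- **(P2)** Renaming the workers in both $c$ and $\sigma$ does not change $c[\sigma]$.

Our main technical result, proved in Section V, is the following.

**Theorem 2 (Short Tests).** *From a pool transducer one can compute a number $j$ such that, for every $N$, any two inequivalent states over $N$ differ on a $j$-test.*

### B. The Translation

Let $Q=\{1,2\}\times G\times P$. The first component is the *side* of the comparison. A command names a fixed thread or, if it is local, says that the addressed worker runs. It also carries two values, which a hidden read would return on sides 1 and 2. The command executes one step and yields the following term.

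- A silent step yields the successor state.
- An output $o$ yields $\mathsf{out}_o(c')$, where $c'$ is the successor.
- A visible read from $\mathit{ch}$ in policy state $p$ yields a node $\mathsf{read}_{\mathit{ch},p}$ with one child for each permitted pair $(v_1,v_2)$. On side $k$, that child is the successor after reading $v_k$.

In the last two cases the policy state advances by the corresponding joint event.

For an infinite sequence $\alpha$ of actions, applying these rules forever gives a *behaviour tree* $B(c,\alpha)$. We put a leaf $\mathsf{end}$ wherever the execution stays silent forever.

It remains to choose the endings. Call a configuration *divergent* if it has an infinite silent execution under some admissible schedule and some hidden inputs. Adding workers preserves divergence, since they need not be scheduled. We use the following theorem of Valk and Jantzen [13]:

*For a Petri net and a set $T$ of its transitions, one can compute the finitely many minimal markings that have an infinite firing sequence in which every member of $T$ occurs infinitely often.*

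Apply it to the net with places $G\cup L$ whose transitions are the silent steps. Let $T$ range over the nonempty sets that contain a step of each thread in $F_0$. This gives the minimal divergent configurations, up to renaming of workers.

Each of these has finitely many workers, and hence finitely many reachable configurations. A search therefore finds an admissible, ultimately periodic sequence of actions on which it stays silent. We give both sides the same hidden values in this sequence.

We make each such sequence an ending, whose arity is the number of workers in its configuration. We add a *default* ending of arity 0, which runs the fixed threads in round-robin order. The value of an ending is the behaviour tree under its sequence. This tree is regular and computable, because there are finitely many states over its workers and finitely many positions in its prefix and period.

**Lemma 1 (Translation).** *The program is secure with $n$ workers if and only if, for every $(g_1,g_2)\in\mathit{Init}$, the states $c_k=((k,g_k,p_0),\ell_0^n)$ for $k=1,2$ are equivalent.*

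*Proof.* Name the edges of a behaviour tree by joint events. The finite paths of $B(c_k,\alpha)$ are the permitted sequences $t$ for which side $k$ produces $t^k$. Every node other than $\mathsf{end}$ has a child, so the paths determine the tree.

Along a given $t$, each side performs a single execution. Its hidden inputs can therefore be supplied equally well by a stream or by the commands. Hence security with $n$ workers says that $B(c_1,\alpha)=B(c_2,\alpha)$ for all initial pairs and all admissible $\alpha$.

Each test denotes an admissible $\alpha$, and its value is the behaviour tree. So security implies equivalence.

Conversely, suppose the trees differ for an admissible $\alpha$. Let $t$ be a position of least depth at which their labels differ. Choose a finite prefix $\alpha_0$ of $\alpha$ during which both sides complete $t$, and during which each side whose label is not $\mathsf{end}$ performs its next visible step. Any label other than $\mathsf{end}$ at $t$ is then determined by $\alpha_0$.

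If neither label is $\mathsf{end}$, follow $\alpha_0$ by the default ending. Otherwise exactly one is. The configuration of that side after $\alpha_0$, along $t$, is divergent, so it contains a minimal divergent configuration. Follow $\alpha_0$ by the ending of that minimal configuration, applied to the corresponding workers. That side stays silent.

In both cases we have a test that leaves the two labels at $t$ unchanged. ∎

## V. The PENELOPE Procedure

### A. Equations between Trees

We consider equations $s=t$ between terms. An equation that has a solution in $\mathcal T$ is equivalent to finitely many equations of the form $z=t'$, with $z$ a variable. To obtain them, repeatedly remove a common root symbol and equate the arguments. We call this *splitting*.

A *variety* in $\mathcal T^m$ is the solution set of a set of equations in $z_1,\dots,z_m$. The next lemma is the usual elimination argument for unification over infinite trees [14].

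**Lemma 2 (Dimension).** *A strictly decreasing chain of nonempty varieties in $\mathcal T^m$ has at most $m+1$ members.*

*Proof.* Say that a set *has $k$ parameters* if it is the set of instances of some $m$-tuple $\theta$ of possibly infinite trees, whose leaves may be variables $y_1,\dots,y_k$. The set $\mathcal T^m$ has $m$ parameters. We show that if $X$ has $k$ parameters and strictly contains a nonempty variety $V$, then $V$ has fewer than $k$.

Some equation $s=t$ defining $V$ fails on $X$, so $s\theta\ne t\theta$. Take a position of least depth where their labels differ. Some instance of $\theta$ lies in $V$ and makes the two trees equal. So one of the subtrees at this position is a variable $y$, and the other is a tree $u\ne y$. Every choice of parameters that gives a point of $V$ satisfies $y=u$.

This equation is equivalent to $y=u^*$ for a tree $u^*$ without $y$. Indeed, if $y$ occurs in $u$, then the root of $u$ is a symbol, and we substitute $u$ into itself forever. Replacing $y$ by $u^*$ in $\theta$ gives a set $X'$ with $k-1$ parameters and $V\subseteq X'\subseteq X$. Repeat until $X'=V$. ∎

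For a nonempty variety $V$, let $\dim V$ be the greatest number of members in a strictly decreasing chain of nonempty varieties strictly below $V$. Then $0\le\dim V\le m$, and $V\subsetneq V'$ implies $\dim V<\dim V'$.

**Lemma 3 (Comparison).** *Let $S\subseteq S'$ be nonempty finite sets of $m$-tuples of regular trees. One can decide whether every equation that holds on $S$ holds on $S'$.*

*Proof.* By splitting, it suffices to consider equations $z_i=t$. Let $U$ be the finite set of all subtrees of the trees in $S'$. Evaluate terms in $U\cup\{*\}$, recording $*$ for any tree outside $U$. This evaluation is compositional, because a tree with a subtree outside $U$ is itself outside $U$.

Each term thus gives a vector in $(U\cup\{*\})^{S'}$. We compute all these vectors by closing those of $z_1,\dots,z_m$ under the symbols of the alphabet. We then check that no vector agrees with that of some $z_i$ on $S$ without agreeing with it on $S'$. ∎

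### B. Locality

From now on, the variables of an equation are states over a common set $N$. The equation *holds for* a test $\sigma$ if it is true when each state $c$ is replaced by $c[\sigma]$. It is *$j$-valid* if it holds for all $j$-tests, and *valid* if it holds for all tests. Put

$$m(r)=1+|Q|\cdot|L|^{r|L|}.$$

**Lemma 4 (Locality).** *Suppose that any two states over $N$ that differ on a $j$-test also differ on a $j$-test mentioning at most $r$ workers. Then every $j$-valid equation over $N$ is a consequence of $j$-valid equations that each involve at most $m(r)$ states.*

*Proof.* By splitting, we may assume that the equation is $d=t$ for a state $d=(q,\lambda)$. Let $\Pi$ be the group of permutations of $N$ that preserve $\lambda$. By (P2), $d[\pi\sigma]=d[\sigma]$ for every $\pi\in\Pi$ and every test $\sigma$.

Let $c$ occur in $t$ at position $w$. For every $j$-test $\sigma$, the tree $c[\sigma]$ is the subtree of $d[\sigma]$ at $w$. Since $\pi\sigma$ is also a $j$-test,

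$$c[\pi\sigma]=c[\sigma]\qquad\text{for all }\pi\in\Pi\text{ and all }j\text{-tests }\sigma.\tag{1}$$

Choose $I\subseteq N$ containing $\min(r,|\lambda^{-1}(\ell)|)$ workers from each class $\lambda^{-1}(\ell)$. Then $|I|\le r|L|$, and every set of at most $r$ workers is mapped into $I$ by some $\pi\in\Pi$.

Suppose that $c$ and $c'$ both occur in $t$, have the same $Q$-component, and agree on the workers in $I$. Let $\sigma$ be a $j$-test that mentions at most $r$ workers, and let $\pi\in\Pi$ map those workers into $I$. By (1) and (P1),

$$c[\sigma]=c[\pi\sigma]=c'[\pi\sigma]=c'[\sigma].$$

By the hypothesis of the lemma, $c=c'$ is therefore $j$-valid.

Group the states in $t$ by their $Q$-component and their restriction to $I$. There are at most $m(r)-1$ groups. Replace each state in $t$ by a representative of its group, obtaining $t'$. Then $d=t'$ is $j$-valid and involves at most $m(r)$ states. Together with the two-state equations $c=c'$, it implies $d=t$. ∎

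The bound $m(r)$ does not depend on $N$, on $j$, or on the size of the equation.

### C. Stabilisation

For $i\le j$, let $\mathit{Stable}(m,i,j)$ be the following statement: over every $N$, each $i$-valid equation involving at most $m$ states is $j$-valid.

**Lemma 5 (Stabilisation).** *The predicate $\mathit{Stable}$ is decidable. For every $m$ there is a number $j_m$ such that $\mathit{Stable}(m,i,j)$ holds whenever $j_m\le i\le j$.*

*Proof.* Up to renaming of workers, an $m$-tuple of states is given by $\vec q\in Q^m$ and a vector $\mu\in\mathbb N^{L^m}$. The vector counts the workers that have each $m$-tuple of local states.

Let $S_j(\vec q,\mu)\subseteq\mathcal T^m$ be the set of tuples of values that these states take on $j$-tests. It is finite, nonempty and computable. It grows with $j$ and, by (P1), with $\mu$.

A $j$-test mentions at most $j+r_0$ workers. So for $i\le j$, the set $S_i(\vec q,\mu)$ is unchanged when we cap each entry of $\mu$ at $j+r_0$. Hence $\mathit{Stable}(m,i,j)$ amounts to finitely many instances of Lemma 3.

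For the second claim, let $V_j(\vec q,\mu)$ be the least variety containing $S_j(\vec q,\mu)$. For each $\vec q$ and each $k\le m$, consider the sets

$$\{\mu:\dim V_j(\vec q,\mu)\ge k\},\qquad j=0,1,2,\dots$$

They are upward closed and increase with $j$. By Dickson's lemma they are eventually constant. There are finitely many pairs $(\vec q,k)$, so a single $j_m$ works for all of them.

For $j_m\le i\le j$, the varieties $V_i(\vec q,\mu)\subseteq V_j(\vec q,\mu)$ then have the same dimension, and so are equal. Thus $S_i(\vec q,\mu)$ and $S_j(\vec q,\mu)$ satisfy the same equations. ∎

### D. Soundness and Completeness

*Proof of Theorem 2.* Search through all pairs $i\le j$ until both of the following hold:

$$\mathit{Stable}(2,i,j),\qquad \mathit{Stable}\big(m(i+r_0),\,j,\,j+1\big).\tag{2}$$

The search terminates by Lemma 5: take $i=j_2$ and then $j$ large enough. We claim that every $j$-valid equation is valid.

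By the first part of (2), two states that differ on a $j$-test differ on an $i$-test. That test is a $j$-test mentioning at most $i+r_0$ workers, so Lemma 4 applies with $r=i+r_0$. Every $j$-valid equation therefore follows from $j$-valid equations with at most $m(i+r_0)$ states. These are $(j+1)$-valid by the second part of (2). Hence

$$\text{every $j$-valid equation, of any size, is $(j+1)$-valid.}\tag{3}$$

We now show by induction on $k\ge j$ that every $j$-valid equation is $k$-valid. The case $k=j$ is trivial.

Let $E$ be $j$-valid. For an action $a$, let $E_a$ be obtained from $E$ by replacing each state $c$ with $\mathit{step}(c,a)$. Then $E$ holds for $a\sigma$ exactly when $E_a$ holds for $\sigma$. By (3), each $E_a$ is $j$-valid, and hence $k$-valid by induction. Also, $E$ holds for all tests without actions. So $E$ is $(k+1)$-valid.

Applying the claim to equations $c=c'$ proves the theorem. ∎

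*Proof of Theorem 1.* Build the transducer of Section IV-B, compute $j$ by Theorem 2, and put $n^*=j+r_0$.

Suppose the program is insecure with some number of workers. By Lemma 1 and Theorem 2, a pair of initial states differs on a $j$-test. This test mentions at most $n^*$ workers. By (P1) and (P2), a renaming of it separates the same initial pair with $n^*$ workers.

Conversely, any test that separates an initial pair shows insecurity, by Lemma 1. It therefore suffices to evaluate the finitely many $j$-tests with $n^*$ workers. ∎

The two facts in (2), together with these evaluations, form a finite certificate of security for every number of threads. Since Theorem 2 covers all states, the same proof handles several kinds of worker.

## VI. Encoding Delimited Release Policies

Definition 1 constrains values at *visible* reads. VERONICA's version of delimited release [1], [8] instead constrains a secret stream whose reads are hidden. The two runs may then drift apart in that stream. We decide this property by a second translation.

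There are two channels, ⊥ and ⊤. An *escape hatch* is a function on finite lists of values. Two ⊤-streams *agree* if each hatch gives equal results on every pair of their prefixes of equal length.

A program satisfies *delimited release* if two runs have the same visible traces whenever they have the same schedule, the same initial memory, the same ⊥-stream and agreeing ⊤-streams. The visible events are the inputs, outputs and declassifications at level ⊥. We take locks to be initially free.

**Theorem 3 (Delimited Release).** *Suppose there are finitely many hatches, each computed by a finite automaton with outputs on its states. Suppose that all schedules are allowed and that one fixed thread does nothing. Then it is decidable whether the program satisfies delimited release for every number of workers, and there is a computable cutoff.*

*Proof.* Delimited release holds exactly when, at each step, the two runs produce the same visible event or both produce none. This condition is clearly sufficient. It is necessary because, after the first step at which it fails, we can schedule the idle thread forever.

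Up to that first step, the runs read ⊥ at the same times. We may therefore let each command supply one ⊥-value for both sides. It now suffices to compare the event of the *last* step of every finite sequence of actions.

Run the product of the hatch automata on two streams at once, keeping only pairs of states with equal outputs. Delete the vertices that have no infinite path. This gives a finite graph whose edges are labelled by pairs of values. Its infinite paths from the initial vertex are the pairs of agreeing streams. Fix a *default edge* out of each vertex.

An element of $Q$ records a side, a shared state, a vertex $p$, the visible event $e$ of the last step (or "none"), and a mode, which is *open* or *closed*. The initial mode is open. The commands act as follows.

- A step that does not read ⊤ yields the successor state.
- In closed mode, a read of ⊤ follows the default edge, takes that side's value from it, and yields the successor.
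- In open mode, a read of ⊤ yields a node $\mathsf{read}_p$. It has one child for each edge out of $p$, namely the open successor along that edge. It has one further child, named $\#$, which is the closed successor along the default edge.

There is one ending, of arity 0. In closed mode its value is a leaf labelled $e$. In open mode its value is the regular tree $R(p,e)$ defined as follows. The root is $\mathsf{read}_p$, the child for an edge to $p'$ is $R(p',e)$, and the child $\#$ is a leaf labelled $e$.

From an initial state, the value of every test has the same inner nodes, one for each finite path $w$ from the initial vertex. The leaf at $w\#$ is the event of the last step when the streams follow $w$ and then default edges.

A finite execution reads only a finite prefix of its stream, so these streams cover all cases. Hence delimited release holds exactly when the two sides' initial states are equivalent, for each initial memory. Theorem 2 gives the decision procedure and the cutoff as before. ∎

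## VII. The Limits of Decidability

Our proof compares behaviours by equality. Two standard security conditions use weaker comparisons.

*Gradual release* [9], as defined in [1], lets the attacker's knowledge grow at declassification events. Suppose one run extends a visible trace by an event that is not a declassification. Then every run from a publicly equivalent state that produces this trace, under the same schedule, must extend it in the same way.

*Progress-insensitive noninterference* [10] requires only that, of the two complete visible traces, one be a prefix of the other.

**Theorem 4 (Undecidability).** *For programs in the language of [1] with two threads and finite data, both of the following are undecidable:*

1. *gradual release, with the policy that allows every declassification;*
2. *progress-insensitive noninterference, without declassification.*

*This holds for all schedules and for fair schedules. In each case the set of secure programs is not recursively enumerable.*

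*Proof.* Take an instance $(U_i,V_i)_{1\le i\le m}$ of Post's correspondence problem [27] over $\{0,1\}$, with $m\ge2$. Variables range over $\{0,\dots,m\}$. The variable `b` is public and `h` is secret.

```
Thread 0                                    Thread 1
i := b;                                     while true do
if i ≠ 0 then                                 b := (b + 1) mod (m + 1)
  (while i ≠ 0 do (emit(i); i := b));
  say(2);
  ⊥ ! (h = 0)
```

The code `emit(i)` performs `say(a)` for each letter $a$ of $U_i$ if `h` is zero, and of $V_i$ otherwise. It is padded with no-ops so that its number of steps does not depend on `h` or `i`.

Under a common schedule, two runs thus sample `b` at the same times and obtain the same values. Every finite sequence of samples arises under some fair schedule. Runs that agree on whether `h` is zero have the same trace, so we compare runs that disagree. For a sequence $w$ of indices, write $U_w$ and $V_w$ for the corresponding concatenations.

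For (1), let `say(a)` declassify the constant $a$ on ⊥. The only other visible event is the final output. If one run reaches it, both have sampled $w0$ for some nonempty $w$. Their declassifications are $U_w2$ and $V_w2$, and their final outputs differ. The letter 2 occurs only at the end, so one run produces the other's declassifications exactly when $U_w=V_w$. Gradual release therefore fails exactly when the instance has a solution.

For (2), let `say(a)` read ⊥ and loop silently forever if the value is not $a$. The samples agree until a run enters this loop. If neither run reaches its final output, both traces are prefixes of the common input stream, so they are comparable.

Suppose one run reaches it, say the one in which `h` is zero. The stream then begins with $U_w2$. If $V_w\ne U_w$, the other run meets a mismatch within the first $|U_w|+1$ inputs and falls silent, so the traces are comparable. If $V_w=U_w$, both runs reach the final output and differ there. A solution $w$ gives this situation under a suitable schedule and stream.

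In both cases the program is secure exactly when the instance has no solution. The set of such instances is not recursively enumerable. ∎

Consequently no system of finite, mechanically checkable proofs is sound and complete for VERONICA's main property, even on finite data.

The problem of Theorem 1 is EXPSPACE-hard, by reduction from control-state reachability in vector addition systems with unit updates [15]. The shared state holds the control state and a selected outgoing transition. A fixed thread cycles through the selections. A scheduled worker performs the selected transition if it can: it increments counter $x$ by moving from $\ell_0$ to state $x$, and decrements it by moving from $x$ to a finished state. In the target control state, the fixed thread outputs a hidden input. The program is secure exactly when the target is unreachable.

## VIII. Further Examples

We express forms of the three policies of [1] using Definition 1, with reads of ⊤ visible.

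### A. Signature Checks

The result of a check $\mathit{CK}$ is always released, and a record is released if that result is zero. A single policy state suffices. A read of ⊤ permits $(v_1,v_2)$ when $\mathit{CK}(v_1)=\mathit{CK}(v_2)$ and, if this value is zero, $v_1=v_2$. Theorem 3 decides the version in which the reads are hidden.

### B. Confirmed Declassification

The policy of Figure 1 has two states, recording whether the most recent records of the two runs were equal. A read of ⊤ permits every pair and updates the state. A read of ⊥ permits every pair $(a,a)$, except that $a=1$ requires equal records. Thus two runs with different records must look alike unless the user confirms the release.

### C. Running Average

Over bounded counters, the automaton stores the number of records, the current threshold and the sums in both runs. Public inputs may raise the threshold or request the average. A request is permitted when the count does not exceed the threshold, or when the two averages agree. Theorem 1 then decides whether arbitrarily many workers, sharing a counter and a sum, enforce this policy.

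## IX. Related Work

VERONICA [1] is our starting point, and supplies the language, the scheduling model and the example policies. COVERN [2] and SecCSL [3] are lock-step logics without declassification. Murray et al. [4] add declassification policies over input/output histories for constant-time programs. Our policies are finite-state analogues of theirs.

Observational determinism [5] and CommCSL [6] tolerate secret-dependent timing by making public results independent of the interleaving. Karbyshev et al. [7] allow some public races alongside secret-dependent timing, without declassification. All these methods handle unbounded data, which we do not, and none decides the semantic property.

Dam [16] decides strong low bisimulation, a lock-step condition, relative to a decidable theory of expressions. Eggert et al. [17] classify notions of intransitive noninterference for finite-state machines, and find one that is undecidable. Best, Darondeau and Gorrieri [18] decide noninterference for unbounded Petri nets, in a sense that compares sets of traces and does not share a schedule between runs. Baumeister et al. [19] give decidable fragments of an asynchronous hyperlogic over finite structures. They prove the full logic undecidable from Post's problem, and the proof of Theorem 4 is in the same spirit.

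The view of identical threads as counters goes back to German and Sistla [20]. Termination through increasing chains of upward-closed sets is the basis of well-structured verification [21]. Those methods would decide our problem if the drift were bounded.

Without workers, pool transducers are essentially top-down tree transducers on words, whose equivalence is decidable [22], [23]. Culik and Karhumäki [24] decide transducer equivalence by showing that a chain of systems of equations stabilises. Our proof uses both kinds of chain argument. The new ingredient is Lemma 4, which reduces unboundedly many runs to boundedly many and so lets the two be combined.

Harju and Karhumäki [25] decide equivalence of deterministic finite automata with several drifting tapes. Löding and Spinrath [26] show that this becomes undecidable for infinite words with Büchi acceptance. Neither result treats an unbounded pool of threads.

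## X. Conclusion

We presented PENELOPE, which decides information flow security with stateful declassification for any number of finite-state workers. It permits secret-dependent timing together with public races, and needs no annotations. It also decides delimited release under secret branching, whereas gradual release is undecidable with just two threads.

Three questions remain open. The first is the complexity of the problem. The second is fairness for every worker, under which a smaller pool need not inherit the security of a larger one. The third is the combination of fair scheduling with escape hatches on hidden reads, where two streams drift at once.
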